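\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vd}{\dot{v}}
\newcommand{\ad}{\dot{\alpha}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title{A short proof of the positivity theorem\\ for small deformations of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlenker attached a vector $b(U)$ to each isometric first-order deformation $U$ of a convex spherical, hyperbolic or de Sitter polygon, and proved that it lies in the open dual cone unless $U$ is trivial. We prove this theorem by one summation by parts, the same in the three geometries. The proof relies only on elementary linear algebra.

\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}
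Nous d\'emontrons le th\'eor\`eme de positivit\'e de Schlenker pour les polygones convexes sph\'eriques, hyperboliques ou de de Sitter par une seule sommation par parties, commune aux trois g\'eom\'etries.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Convex polygons.}

Let $\la\cdot,\cdot\ra$ be the Euclidean or the Minkowski scalar product on $\R^3$. We view the sphere $S^2$, the hyperbolic plane $H^2$ and the de Sitter plane $S^2_1$ as the usual quadrics. We write $[x,y,z]$ for the determinant and, in both signatures, define the vector product by $\la x\times y,z\ra=[x,y,z]$. Thus $x\times y=0$ exactly when $x$ and $y$ are linearly dependent.

Consider a polygon $p=(v_1,\dots,v_n)$ in one of these surfaces, with $n\geq 3$ and indices taken modulo $n$. It is {\it convex} if the half-lines $\R_+v_i$ are, in cyclic order, the $n$ edges of a convex polyhedral cone. After reversing the numbering if necessary, this reads:
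\begin{equation}\label{eq:convex}
[v_i,v_{i+1},v_k]>0\qquad\text{for } k\neq i,i+1~.
\end{equation}
In $S^2$ and $H^2$ we call $\alpha_i\in(0,\pi)$ the interior angle at $v_i$. Angles equal to $\pi$ are excluded here, as they are in the proof given in \cite{S}; they are discussed at the end of section 3.

In $S^2_1$ we consider, as in \cite[section 6]{S}, the duals of convex hyperbolic polygons. The $v_i$ are then the inward unit normals to the sides of a convex polygon $p^*\subset H^2$. They span the edges of the cone dual to the cone over $p^*$, so $p$ is convex. We call $\alpha_i>0$ the length of the side of $p^*$ normal to $v_i$. The complex angle of $p$ at $v_i$ used in \cite{S} is $\pi-\sqrt{-1}\,\alpha_i$.

\paragraph{The positivity theorem.}

An {\it isometric first-order deformation} of $p$ is a family $U=(\vd_1,\dots,\vd_n)$ of vectors such that, for all $i$:
\begin{equation}\label{eq:isom}
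\la \vd_i,v_i\ra=0~,\qquad \la \vd_i,v_{i+1}\ra+\la v_i,\vd_{i+1}\ra=0~.
\end{equation}
It is {\it trivial} if there is a vector $y$ with $\vd_i=y\times v_i$ for all $i$. Let $\ad_i$ be the variation of $\alpha_i$ under $U$, and set:
$$ b(U):=\sum_{i=1}^n \ad_i\,\vd_i~. $$
This is the invariant of \cite{S} in $S^2$ and $H^2$. In $S^2_1$ it is the real vector written there as $ib(U)$.

\begin{thmB}[Schlenker]
Let $p$ be a convex polygon in $S^2$ or $H^2$, or the dual in $S^2_1$ of a convex hyperbolic polygon. For every non-trivial isometric first-order deformation $U$ of $p$:
$$ \la b(U),v_k\ra>0\qquad\text{for } k=1,\dots,n~. $$
\end{thmB}

These $n$ inequalities define the open convex cone bounded by the cone over the dual polygon $p^*$. So this statement comprises Theorems B$_S$, B$_H$ and B$_{dS}$ of \cite{S}, on which the rigidity results and the metrics on moduli spaces in that paper are based.

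\paragraph{Earlier proofs.}

Schlenker splits $U$ into $n-3$ deformations of quadrilaterals, shows that they are orthogonal for $\la b,v_1\ra$, and evaluates each of them by differentiating the formulas of spherical trigonometry. The computation is repeated in $H^2$. In $S^2_1$ it requires triangle formulas with complex lengths and angles, and a discussion of signs in five cases.

Another approach goes through mixed areas, whose connection with isometric deformations goes back to Blaschke and Weyl \cite{W,B}; see \cite{I2} for the history. Minkowski's inequality for polygons, with its equality case, gives $\la b(U),w\ra>0$ for $w$ interior to $p$, and hence weak inequalities at the vertices (see section 3). Izmestiev \cite{I1,I3} determines the signature of the area form, and of a related form for spherical polygons, by finding the kernel, deforming to a special polygon, and computing the signature there.

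\paragraph{The argument given here.}

The rotation vectors of the edges of $p$ form a closed polygon in $\R^3$, and $\la b(U),v_k\ra$ is $-2$ times the signed area of its projection along $v_k$. Because $v_k$ is a vertex of $p$, the edges of this projection have increasing slopes $m_i$ in suitable affine coordinates. If $s_i$ are the abscissas of its vertices, a summation by parts gives:
$$ \la b(U),v_k\ra=\sum_i (m_{i+1}-m_i)\,s_i^2~. $$
No decomposition of $U$, triangle formula, continuity argument or mixed area inequality is needed. The whole proof consists of Lemma \ref{lm:rotation}, Lemma \ref{lm:area} and the few lines which combine them. The remainder of the paper contains complements.

Several ingredients are borrowed. Rotation vectors are classical, and \cite{S} uses them to prove that $\sum\ad_iv_i=0$, though not to study the sign of $b$. The idea of testing $b(U)$ against a vertex also comes from \cite{S}. The planar inequality that we reach is equivalent to the case of total angle less than $\pi$ in Izmestiev's discrete Wirtinger inequality with boundary conditions \cite[section 4]{I3}, proved there by the deformation method just described. Finally, $(m_{i+1}-m_i)s_i^2$ is twice the area of a triangle, and diagonalizing an area form by triangles is in the spirit of Thurston \cite{T} and of Bavard and Ghys \cite{BG}. What is added here is the reduction of Theorem B, strict inequalities included, to this one identity.

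\section{Rotation vectors}

\paragraph{The angle at a vertex.}

Fix $i$, and let $u_+,u_-$ be the unit tangent vectors at $v_i$ of the edges going to $v_{i+1}$ and to $v_{i-1}$. Then:
\begin{equation}\label{eq:u}
u_\pm=c_\pm v_{i\pm1}+d_\pm v_i~,\qquad c_\pm>0~,
\end{equation}
where $c_\pm$ and $d_\pm$ depend only on $\la v_i,v_{i\pm1}\ra$. By (\ref{eq:convex}), $[v_i,u_+,u_-]>0$, and so:
\begin{equation}\label{eq:angle}
\big(\la u_+,u_-\ra,\ [v_i,u_+,u_-]\big)=
\begin{cases}
(\cos\alpha_i,\ \sin\alpha_i) & \text{in } S^2 \text{ and } H^2,\\
(-\cosh\alpha_i,\ \sinh\alpha_i) & \text{in } S^2_1.
\end{cases}
\end{equation}
For the second line, consider the side of $p^*$ contained in the plane $v_i^\perp$. By (\ref{eq:u}), each of $u_+,u_-$ is orthogonal to one endpoint of this side and has positive scalar product with the other. They are therefore the unit tangent vectors at the two ends of a hyperbolic segment of length $\alpha_i$, pointing towards each other.

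\paragraph{The motion of the edges.}

Each edge moves rigidly, and two consecutive edges are hinged at their common vertex. The next lemma expresses this, with the sign that we need.

\begin{lemma}\label{lm:rotation}
For every isometric first-order deformation of $p$, there are vectors $y_1,\dots,y_n=y_0$ such that, for all $i$:
$$ \vd_i=y_i\times v_i~,\qquad y_{i-1}-y_i=\ad_i\,v_i~. $$
\end{lemma}

\begin{proof}
Since $v_i$ and $v_{i+1}$ are independent, (\ref{eq:isom}) imposes three independent linear conditions on the pair $(\vd_i,\vd_{i+1})\in\R^6$. The map $y\mapsto(y\times v_i,y\times v_{i+1})$ sends $\R^3$ injectively into the space of solutions, hence onto it. This defines $y_i$, with $\vd_i=y_i\times v_i$ and $\vd_{i+1}=y_i\times v_{i+1}$.

Now $(y_{i-1}-y_i)\times v_i=0$, so $y_{i-1}-y_i=av_i$ for some $a\in\R$. The coefficients in (\ref{eq:u}) are constant at first order, so $\dot u_+=y_i\times u_+$ and $\dot u_-=y_{i-1}\times u_-$. The variation of $\la u_+,u_-\ra$ is therefore:
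$$ [y_i,u_+,u_-]+[y_{i-1},u_-,u_+]=-a\,[v_i,u_+,u_-]~. $$
In both lines of (\ref{eq:angle}), this variation is also $-\ad_i\,[v_i,u_+,u_-]$. Hence $a=\ad_i$.
\end{proof}

\section{A sum of squares}

This section contains the key lemma, in which no scalar product appears, and then the proof of Theorem B.

\paragraph{Polygons with edges parallel to those of a convex cone.}

\begin{lemma}\label{lm:area}
Let $v_1,\dots,v_n\in\R^3$ satisfy (\ref{eq:convex}). Let $y_1,\dots,y_n=y_0$ be points of $\R^3$, not all equal, with $y_{i-1}-y_i\in\R v_i$ for all $i$. Then, for every $k$:
$$ \sum_{i=1}^n\,[v_k,y_i,y_{i-1}]>0~. $$
\end{lemma}

\begin{proof}
Shift the indices so that $k=0$. Translating all the $y_i$ by the same vector does not change the sum, because the additional terms telescope. So we may take $y_0=0$, and then $y_{n-1}\in\R v_0$.

By (\ref{eq:convex}), the linear form $x\mapsto[v_{n-1},v_0,x]+[v_0,v_1,x]$ vanishes at $v_0$ and is positive at $v_1,\dots,v_{n-1}$. Take it as the first coordinate of a linear coordinate system of determinant $1$ in which $v_0=(0,0,1)$. We can then write:
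$$ v_i=(\rho_i,\ \rho_im_i,\ *)\ \text{ with }\rho_i>0\quad(1\leq i\leq n-1)~,\qquad y_i=(s_i,\ t_i,\ *)~, $$
where $s_0=t_0=s_{n-1}=t_{n-1}=0$. For $1\leq i\leq n-2$, (\ref{eq:convex}) gives $\rho_i\rho_{i+1}(m_{i+1}-m_i)=[v_0,v_i,v_{i+1}]>0$, so that:
$$ m_1<m_2<\dots<m_{n-1}~. $$
For $1\leq i\leq n-1$ we have $t_i-t_{i-1}=m_i(s_i-s_{i-1})$, and therefore:
\begin{align*}
[v_0,y_i,y_{i-1}]=s_it_{i-1}-s_{i-1}t_i
&=(s_it_i-s_{i-1}t_{i-1})-(s_i+s_{i-1})(t_i-t_{i-1})\\
&=(s_it_i-s_{i-1}t_{i-1})-m_i(s_i^2-s_{i-1}^2)~.
\end{align*}
The term $i=n$ of the sum is zero since $y_n=0$. Adding the others, we find:
\begin{equation}\label{eq:squares}
\sum_{i=1}^n\,[v_0,y_i,y_{i-1}]=\sum_{i=1}^{n-2}(m_{i+1}-m_i)\,s_i^2~.
\end{equation}
This is positive unless all the $s_i$ vanish. In that case, for $1\leq i\leq n-1$, the vector $y_{i-1}-y_i$ is a multiple of $v_i$ with first coordinate $0$. It is then zero, so all the $y_i$ are equal, contrary to the hypothesis.
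\end{proof}

\paragraph{Proof of Theorem B.}

Take the vectors $y_i$ of Lemma \ref{lm:rotation}. They are not all equal, because $U$ is non-trivial. Moreover:
\begin{equation}\label{eq:b}
b(U)=\sum_{i=1}^n y_i\times(\ad_iv_i)=\sum_{i=1}^n y_i\times(y_{i-1}-y_i)=\sum_{i=1}^n y_i\times y_{i-1}~.
\end{equation}
So $\la b(U),v_k\ra=\sum_i[v_k,y_i,y_{i-1}]$, which is positive by Lemma \ref{lm:area}. \hfill$\square$

\paragraph{Angles equal to $\pi$.}

Suppose now that $p$ is obtained from a convex polygon $q$ in $S^2$ or $H^2$ by inserting additional vertices on its sides. Move one of them, $v_j$, along the unit normal $\nu$ to its side, and fix all the other vertices. This deformation is isometric and non-trivial, but $b(U)=\ad_j\nu$ is orthogonal to $v_j$. So such vertices have to be excluded from Theorem B. Equation (\ref{eq:squares}) shows what remains true.

\begin{prop}
Let $p$ be as above, and let $U$ be a non-trivial isometric first-order deformation of $p$. Then $\la b(U),w\ra>0$ for every $w$ in the interior of $p$.
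\end{prop}

\begin{proof}
Lemma \ref{lm:rotation} also holds at an inserted vertex $v_i$. Indeed, after subtracting the trivial deformation defined by $y_i$, the vector $u_+$ is fixed while $u_-$ turns about $v_i$ at angular speed $a$, so that $\ad_i=a$. Hence (\ref{eq:b}) holds. If $v_0$ is a vertex of $q$, then (\ref{eq:squares}) holds too, now with $m_1\leq\dots\leq m_{n-1}$. Thus $\la b(U),\cdot\ra\geq0$ at the vertices of $q$. Since $w$ is a combination of these vertices with positive coefficients, it is enough to show that these values are not all zero.

Suppose that they are. Given an inserted vertex $v_j$, choose as $v_0$ a vertex of $q$ which is not on the side containing $v_j$. Then $m_{j-1}<m_j<m_{j+1}$, so (\ref{eq:squares}) gives $s_{j-1}=s_j=0$, and hence $y_{j-1}=y_j$. The inserted vertices can thus be removed from (\ref{eq:b}), and Lemma \ref{lm:area} applied to $q$ gives a contradiction.
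\end{proof}

\paragraph{The relation with mixed areas.}

Let $K\subset\R^2$ be a convex polygon with $0$ in its interior, with outward unit normals $\nu_i$ in counterclockwise order and support numbers $h_i$. The vectors $v_i=(\nu_i,h_i)$ satisfy (\ref{eq:convex}), since the $\nu_i/h_i$ are the vertices of the polar polygon. Moreover $w=(0,0,1)$ is a combination of the $v_i$ with positive coefficients.

A closed plane polygon $L$ with edges $a_i\nu_i$, $a_i\in\R$, lifts to a closed polygon $(y_i)$ with edges $a_iv_i$ exactly when $\sum a_ih_i=0$. This condition says that $L$, turned by a right angle, has zero mixed area with $K$. The sum $\sum[w,y_i,y_{i-1}]$ is $-2$ times the signed area of $L$. So Lemma \ref{lm:area} shows that such an $L$ has negative area unless it is a point. This is a standard form of Minkowski's inequality for polygons with parallel sides, together with its equality case (compare \cite[section 2]{I1}). The inequality on which the approach by mixed areas depends is thus a consequence of (\ref{eq:squares}).

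\section{Rigidity of convex polyhedra}

As an illustration, we deduce from Lemma \ref{lm:area} the theorem of Dehn \cite{D}, which is Theorem C of \cite{S}. The cancellation used below is the polyhedral form of Blaschke's integral formula \cite{B}; compare \cite{W} and \cite[section 5]{S}.

\begin{thmC}[Dehn]
Let $P$ be the boundary of a 3-dimensional convex polytope in Euclidean space. A vector field on $P$ which agrees with a Killing field on each face agrees with a single Killing field on all of $P$.
\end{thmC}

\begin{proof}
Place the origin inside $P$, and write the field on a face $f$ as $x\mapsto\tau_f+y_f\times x$. If two faces $f,g$ share an edge $xx'$, their fields agree at $x$ and at $x'$, so $y_f-y_g$ is parallel to $x'-x$.

At a vertex $x$, number the directions $v_i$ of the outgoing edges so that (\ref{eq:convex}) holds. Let $y_i$ be the vector $y_f$ of the face between $v_i$ and $v_{i+1}$. As $-x$ is a combination of the $v_i$ with positive coefficients, Lemma \ref{lm:area} gives:
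$$ Q_x:=\sum_i\,[-x,y_i,y_{i-1}]\geq0~, $$
with equality only if all the $y_i$ are equal.

The two faces $f,g$ along an edge $xx'$ occur in opposite orders at $x$ and at $x'$. This edge therefore contributes $\pm[x'-x,y_f,y_g]=0$ to $\sum_xQ_x$. Hence every $Q_x$ vanishes, and $y_f$ does not depend on $f$. Neither does $\tau_f$, since the fields of adjacent faces agree on their common edge.
\end{proof}

\end{document}
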